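\documentclass[letterpaper,11pt,fleqn]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}

\newcommand{\abar}{\bar\alpha}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eqn}[1]{Eq.~\eqref{#1}}
\def\k{{\bm k}}

\title{\Large Resummed jet quenching parameter for media of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The double logarithmic corrections to the jet quenching parameter $\hat q$ obey a non-linear evolution equation, in which the saturation momentum is fixed by the solution itself. At fixed coupling, we reduce this equation to a closed equation for the saturation line. At weak coupling we solve the latter by a series of explicit integrals of Bessel functions, and prove that this series converges uniformly in the length of the medium. It connects the one-loop correction to the traveling wave regime, and yields the non-universal constant in the saturation momentum of a large medium. For a constant initial condition and any coupling, we also establish the known large-length expansion and extend it by one term.}

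\begin{document}
\maketitle

\section{Introduction}

The dijet imbalance measured in lead-lead collisions at the LHC \cite{ATLAS,CMS} shows that a jet is strongly modified when it crosses a quark-gluon plasma. In the BDMPS-Z theory \cite{BDMPS,Zakharov}, the medium enters through the parameter $\hat q$, which governs both momentum broadening and induced radiation. Blaizot, Dominguez, Iancu and Mehtar-Tani \cite{BDIM} derived a transport equation for the resulting gluon cascade. They found that its diffusion coefficient receives a double logarithmic radiative correction, in agreement with the calculation of Liou, Mueller and Wu \cite{LMW}. For a large medium this correction is comparable to the leading term and has to be resummed.

The resummation is performed by an evolution equation \cite{LMW,BMT,Iancu}. This equation is non-linear, because the phase space for radiation ends at the saturation momentum $Q_s$, which depends on $\hat q$. Two analytic approaches have been developed. The first freezes $Q_s$ at its tree-level value \cite{LMW,IT}; its relative error grows without bound with the length $L$ of the medium. The second, due to Caucal and Mehtar-Tani \cite{CMT1,CMT2,CMT3}, keeps the non-linearity and expands around a traveling wave. It provides the universal terms of $\ln Q_s^2$ as $L\to\infty$. The initial condition is lost in that expansion, so that the normalization of $Q_s$ must be taken from a numerical solution. To our knowledge, no analytic solution has been available that is valid for all $L$.

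We construct such a solution here, at fixed coupling. Section 2 recalls the equation and what is known about it. In Section 3 we eliminate the unsaturated region and obtain a closed equation for the saturation line. This step adapts an exact relation found by Brunet and Derrida \cite{BD} and by Berestycki, Brunet and Derrida \cite{BBD} for fronts of the Fisher-KPP type (see Ref.~\cite{BPT} for a rigorous treatment of such a front). Section 4 contains the main result, Eqs.~\eqref{series} and \eqref{main}: a weak coupling series for $\hat q$ that converges uniformly in $L$. The normalization of $Q_s$ follows from it; the analogous constant is left undetermined in Ref.~\cite{BBD} as well. The proofs are completed in three Appendices, which deal in turn with the existence of the solution, the convergence of the series, and the behavior at large $L$.

\section{Basic elements}

In the transport equation of Ref.~\cite{BDIM}, the gluon distribution $D$ diffuses in transverse momentum through the term $\frac14\partial_\k^2[\hat q(\k^2)D]$. To one loop,
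\begin{equation}\label{oneloop}
\hat q(\k^2)=\hat q_0\Big[1+\frac{\abar}{2}\,\rho^2\Big],\qquad
\rho\equiv\ln\frac{\k^2}{\hat q_0\tau_0},\qquad \abar\equiv\frac{\alpha_sN_c}{\pi},
\end{equation}
where $\tau_0$ is the shortest lifetime of a gluon fluctuation. Let $\hat q_0\,q(Y,\rho)$ be the value of $\hat q$ once fluctuations with lifetimes up to $\tau=\tau_0\rme^Y$ are included, and let $\rho_s(Y)=\ln[Q_s^2(\tau)/\hat q_0\tau_0]$. The evolution equation, in the form given in Ref.~\cite{CMT2}, is
\begin{align}
&q(Y,\rho)=q_0(\rho)+\abar\int_0^Y\rmd Y'\int_{\rho_s(Y')}^\rho\rmd\rho'\,q(Y',\rho'),\qquad \rho\ge\rho_s(Y),\label{evol}\\
&q(Y,\rho_s(Y))=\rme^{\rho_s(Y)-Y}.\label{sat}
\end{align}
The second line expresses the condition $Q_s^2=\hat q\tau$. We take these equations as our starting point, with $\rho_s(0)=0$ and
\begin{equation}
q_0(\rho)=1+\frac{\rho}{\ell},\qquad 1<\ell\le\infty.
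\end{equation}
The choice $\ell=\infty$ is the constant initial condition used in \eqn{oneloop}. A finite $\ell=\ln[Q_s^2(\tau_0)/m_D^2]$ retains the Coulomb logarithm.

We denote by $Y_s(\rho)$ the inverse function of $\rho_s(Y)$. For $\k^2\le Q_s^2(L)$, the evolution stops on the saturation line \cite{CMT2}, and the resummed version of \eqn{oneloop} is
\begin{equation}\label{qhatdef}
\hat q(\k^2)=\hat q_0\,\rme^{\rho-Y_s(\rho)}.
\end{equation}
The same function gives the saturation momentum, through $Q_s^2=\hat q(Q_s^2)L$.

It will be convenient to trade the coupling for a parameter $0<\eta<1$:
\begin{equation}\label{eta}
\eta\equiv\sqrt{\frac{\abar}{1+\abar}},\qquad \beta\equiv\frac{\eta}{1+\eta},\qquad c\equiv\frac{1+\eta}{1-\eta}.
\end{equation}
These quantities satisfy $c\beta^2=\abar$ and $2c\beta=c-1$.

The two known approximations can now be stated, for $\ell=\infty$. Setting $\rho_s(Y')=Y'$ in \eqn{evol} leads to \cite{LMW,IT}
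\begin{equation}\label{linear}
\hat q(\k^2)\simeq\hat q_0\,\frac{I_1(2\sqrt{\abar}\,\rho)}{\sqrt{\abar}\,\rho},
\end{equation}
where $I_n$ is a modified Bessel function. The traveling wave analysis gives \cite{CMT2}
\begin{equation}\label{CMT}
\rho_s(Y)=cY-\frac{3c}{1+c}\ln Y+\kappa-\frac{6c\sqrt{2\pi(c-1)}}{(1+c)^2}\,\frac1{\sqrt Y}+\dots,
\end{equation}
with an unknown constant $\kappa$. \eqn{CMT} implies that $\hat q$ grows like $\rme^{2\beta\rho}$, up to a power of $\rho$, whereas \eqn{linear} grows like $\rme^{2\sqrt{\abar}\rho}$. Thus \eqn{linear} fails for large media, while \eqn{CMT} requires $\sqrt{\abar}\,Y\gg1$.

\section{Closed equation for the saturation line}

\subsection{Generalities}

It is shown in Appendix A that, for every $\abar>0$, Eqs.~\eqref{evol} and \eqref{sat} have a unique solution with a continuous increasing saturation line. This solution exists for all $Y$ and obeys
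\begin{equation}\label{basic}
0\le Y_s(\rho)\le\rho,\qquad 0<Y_s'(\rho)\le1,\qquad 1\le q(Y,\rho)\le q_0(\rho)\,\rme^{2\sqrt{\abar Y\rho}}.
\end{equation}
We describe the line by its lag $w$ behind the straight line $\rho=cY$, regarded as a function of a rescaled momentum variable $r$:
\begin{equation}\label{wdef}
r\equiv2\beta\rho,\qquad \rho=c\,Y_s-(1+\eta)\,w(r).
\end{equation}
Equivalently,
\begin{equation}\label{param}
(c-1)Y_s=r+2\eta w(r),\qquad \hat q(\k^2)=\hat q_0\,\rme^{\,r-(1-\eta)w(r)}.
\end{equation}
By \eqn{basic}, $|w|$ grows at most linearly with $r$.

For $\ell=\infty$, Appendix A also shows that $Y_s$ is strictly concave. In that case the last bound in \eqn{basic} gives $\rho-Y_s\le2\sqrt{\abar Y_s\rho}$, that is, $\rho\le cY_s$. The function $w$ is then concave and non-negative, and therefore non-decreasing, with $w(0)=0$ and $w'(0)=1/(1-\eta)$.

\subsection{A sum rule}

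Consider the Laplace transform of $q$ over the unsaturated region,
\begin{equation}
Q(Y)=\int_{\rho_s(Y)}^\infty\rmd\rho\,\rme^{-\lambda\rho}\,q(Y,\rho).
\end{equation}
Since $\partial_Yq=\abar\int_{\rho_s}^\rho\rmd\rho'\,q$, the transform of $\partial_Yq$ is $\abar Q/\lambda$. The motion of the lower limit gives a second term, whose value is fixed by \eqn{sat}. Hence
\begin{equation}\label{Qeq}
\frac{\rmd}{\rmd Y}\Big[\rme^{-\abar Y/\lambda}Q(Y)\Big]=-\rho_s'(Y)\,\exp\Big[(1-\lambda)\rho_s(Y)-\Big(1+\frac{\abar}{\lambda}\Big)Y\Big].
\end{equation}
For $\lambda>\sqrt{\abar}$, \eqn{basic} bounds the bracket on the left by
$\int_Y^\infty\rmd\rho\,q_0(\rho)\exp[-\rho(\sqrt\lambda-\sqrt{\abar/\lambda})^2]$, which vanishes as $Y\to\infty$. Integrating \eqn{Qeq} over all $Y$, we get
\begin{equation}\label{sumrule0}
\int_0^\infty\rmd\rho\,\exp\Big[(1-\lambda)\rho-\Big(1+\frac{\abar}{\lambda}\Big)Y_s(\rho)\Big]=\frac1\lambda+\frac1{\ell\lambda^2}.
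\end{equation}
This is the counterpart of the relation of Refs.~\cite{BD,BBD}. We now set $\lambda=\beta/z$ and use \eqn{param}:
\begin{equation}\label{sumrule}
\int_0^\infty\rmd r\,\rme^{-sr}\,\rme^{-w(r)+\eta(1-z)w(r)}=2z(1+\sigma z),\qquad s\equiv\frac{(1-z)^2}{2z},\qquad\sigma\equiv\frac{1}{\beta\ell}.
\end{equation}
At fixed $\sigma$, the coupling appears in one place only. Keeping $\sigma$ fixed amounts to counting the Coulomb logarithm $\ell$ as a large logarithm, on the same footing as $\rho$.

The function $q$ in the unsaturated region can be recovered from the line. Integrate \eqn{Qeq} from $Y$ to infinity, divide by $\lambda$, and use the fact that $\rme^{-b/\lambda}/\lambda$ is the transform of $J_0(2\sqrt{b\rho})$. The result is
\begin{equation}\label{dilute}
q(Y,\rho)=\frac{\partial}{\partial\rho}\int_{\rho_s(Y)}^\rho\rmd\rho'\,\rme^{\rho'-Y_s(\rho')}\,J_0\Big(2\sqrt{\abar(\rho-\rho')(Y_s(\rho')-Y)}\Big).
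\end{equation}
The whole problem is thus reduced to finding $w(r)$.

\subsection{Integral equations}

As a function of $s$, $z^n=[1+s-\sqrt{s(s+2)}]^n$ is the Laplace transform of $n\rme^{-r}I_n(r)/r$. Accordingly, we define
\begin{equation}\label{fF}
f(r)\equiv\frac{2\rme^{-r}}{r}I_1(r),\qquad F(r)\equiv\frac{2\rme^{-r}}{r}\big[I_1(r)+2\sigma I_2(r)\big],
\end{equation}
whose transforms are $2z$ and $2z(1+\sigma z)$. The function $f$ decreases from $f(0)=1$, has integral 2, and behaves as $\sqrt{2/\pi}\,r^{-3/2}$ at large $r$, where $F/f\to1+2\sigma$. Multiplication by $1-z$ corresponds to the bounded operator
\begin{equation}\label{Ddef}
\cD[\phi](r)\equiv\phi(r)-\frac12\int_0^r\rmd r'\,f(r-r')\,\phi(r').
\end{equation}
Note that $\int_0^\infty\rmd r\,\cD[\phi]=0$ for any integrable $\phi$. Expanding \eqn{sumrule} in powers of $\eta(1-z)w$, which is legitimate at large $s$, and inverting the transform, we find
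\begin{equation}\label{operator}
\sum_{n=0}^\infty\frac{\eta^n}{n!}\,\cD^n\big[w^n\rme^{-w}\big]=F.
\end{equation}

To sum this series we use another standard transform,
\begin{align}
&\rme^{-x\cD}[\phi](r)=\rme^{-x}\phi(r)+\frac12\int_0^r\rmd r'\,G(r-r',x)\,\phi(r'),\nonumber\\
&G(t,x)=2x\,\rme^{-t-x}\,\frac{I_1(\zeta)}{\zeta},\qquad\zeta^2=t(t+2x).\label{Gdef}
\end{align}
Acting with $\rme^{-x\cD}$ on \eqn{operator} gives, for any constant $x$,
\begin{equation}\label{family}
\rme^{-(1-\eta)w(r)-x}+\frac12\int_0^r\rmd r'\,\rme^{-w(r')}\,G\big(r-r',x-\eta w(r')\big)=S(r,x),
\end{equation}
where
\begin{equation}\label{Sdef}
S\equiv\rme^{-x\cD}[F]=\big[(1+\partial_x)+\sigma(1+\partial_x)^2\big]G.
\end{equation}

Two values of $x$ are useful. For $x=0$, \eqn{family} is an ordinary Volterra equation with a smooth non-linearity. It follows that \eqn{operator} has only one continuous real solution. To control large $r$, we choose instead $x=\eta w(r)$ at each point. With $g\equiv\rme^{-w}$, this gives
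\begin{equation}\label{centered}
g(r)=S\big(r,\eta w(r)\big)-\frac12\int_0^r\rmd r'\,g(r')\,G\big(r-r',\eta[w(r)-w(r')]\big).
\end{equation}
The kernel now involves only differences of $w$, and vanishes at $r'=r$. A similar device is used in first-passage problems \cite{BNR}.

\section{Resummation of $\hat q$}

\subsection{A uniformly convergent series}

\eqn{operator} can be solved order by order in $\eta$, since at each order the term $n=0$ is given by lower orders. Writing $w=\sum_n\eta^nw_n$, one finds
\begin{align}
w_0&=-\ln F,\qquad\qquad w_1=\frac{\cD[w_0F]}{F},\nonumber\\
w_2&=\frac{w_1^2}{2}+\frac1F\Big\{\frac12\cD^2[w_0^2F]-\cD\big[(w_0-1)w_1F\big]\Big\},\label{wn}
\end{align}
and so on. Since $w_0\simeq\frac32\ln r$ at large $r$, the individual terms contain growing powers of $\ln r$, and one might expect the expansion to break down for large media. Our main result is that these logarithms cancel to all orders.

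\emph{For every $\sigma\ge0$ there is an $\eta_*>0$ such that, for $\eta<\eta_*$ and all $r\ge0$,}
\begin{equation}\label{series}
w(r)=w_0(r)+\sum_{n=1}^\infty\eta^nw_n(r),\qquad\sup_{r\ge0}|w_n(r)|\le\eta_*^{-n}\quad(n\ge1).
\end{equation}
\emph{Each $w_n$ with $n\ge1$ has a finite limit as $r\to\infty$. The same $\eta_*$ can be used for all $\sigma$ in a bounded interval.}

By \eqn{param}, the resummed jet quenching parameter is therefore
\begin{equation}\label{main}
\hat q(\k^2)=\hat q_0\,\rme^{r}\,F(r)^{1-\eta}\,\exp\Big[-(1-\eta)\sum_{n=1}^\infty\eta^nw_n(r)\Big],\qquad r=2\beta\ln\frac{\k^2}{\hat q_0\tau_0}.
\end{equation}
If the sum is stopped at $n=N$, the error on $\ln\hat q$ is at most $(\eta/\eta_*)^{N+1}/(1-\eta/\eta_*)$, whatever the value of $\k^2\le Q_s^2(L)$ and of $L$.

The origin of the cancellation is visible in \eqn{centered}. We shall see that $G(t,x)\simeq xf(t)$ and $S(r,x)\simeq F(r)+(1+\sigma)xf(r)$. The term $(1+\sigma)\eta wf$ of the source grows logarithmically relative to $F$. The region $r'\ll r$ of the integral contributes $-\frac12\eta wf\int g$. The two cancel provided that
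\begin{equation}\label{norm}
\nu\equiv\frac12\int_0^\infty\rmd r\,g(r)-(1+\sigma)=0,
\end{equation}
which is the sum rule \eqref{sumrule} at $z=1$. In Appendix B we build this cancellation into the equation, solve it by a contraction that is uniform in $r$, and then prove that $\nu=0$.

We can check the result at small $r$, for $\sigma=0$. The limit $\eta\to0$ of \eqn{main} at fixed $r$ is $2\hat q_0I_1(r)/r$, which is \eqn{linear}. At finite $\eta$, expanding \eqn{operator} in powers of $r$ gives
\begin{equation}
\frac{\hat q}{\hat q_0}=1+\frac{c}{8}\,r^2-\frac{c(c-1)}{96}\,r^3+O(r^4)=1+\frac{\abar}{2}\rho^2-\frac{\abar^2}{6}\rho^3+O(\rho^4).
\end{equation}
The second term is the correction \eqref{oneloop}. The third is the first effect of the non-linearity, and is reproduced by inserting $Y_s=\rho-\abar\rho^2/2$ in \eqn{evol}.

The hard-collinear single logarithm of Ref.~\cite{CMT3} can be included for $\ell=\infty$ by adding $\abar B_gq$ to the right-hand side of the $\rho$-evolution, \eqn{rhoevol} below. Here $B_g\simeq-11/12$ is the finite part of the gluon splitting function. The substitutions $q=\rme^{\abar B_g\rho}\tilde q$, $\tilde\rho=(1-\abar B_g)\rho$ and $\tilde\alpha=\abar/(1-\abar B_g)$ restore the original equations, so that \eqn{main} applies to $\tilde q$. The speed becomes $1+2\sqrt{\abar}+(2+B_g)\abar+O(\abar^{3/2})$, as found in that reference.

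\subsection{The saturation momentum of a large medium}

The limit $r\to\infty$ of \eqn{centered} is taken in Appendices B and C. It reads
\begin{equation}\label{limit}
\lim_{r\to\infty}\frac{g(r)}{f(r)}=1+2\sigma+\eta\,\cE,\qquad\cE\equiv\frac12\int_0^\infty\rmd r\,w\,\rme^{-w}.
\end{equation}
This holds for $\eta<\eta_*$ and, if $\sigma=0$, for any coupling. By \eqn{wdef}, it implies $\rho_s=cY-\frac32(1+\eta)\ln Y+\kappa+o(1)$, with
\begin{equation}\label{kappa}
\kappa=(1+\eta)\,\ln\bigg[\sqrt{\frac2\pi}\;\frac{1+2\sigma+\eta\,\cE}{(c-1)^{3/2}}\bigg].
\end{equation}
The series \eqref{series} provides a convergent expansion of $\cE$, which begins with
\begin{equation}\label{Eseries}
\cE=\frac12\int_0^\infty\rmd r\,w_0F-\frac\eta2\int_0^\infty\rmd r\,w_0\,\cD[w_0F]+O(\eta^2).
\end{equation}
Eqs.~\eqref{kappa} and \eqref{Eseries} determine the constant in \eqn{CMT}, including its dependence on the initial condition, without a numerical solution of the evolution equation.

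For $\sigma=0$ we can go further, with no restriction on the coupling. Appendix C establishes that
\begin{equation}\label{wlarge}
w(r)=\frac32\ln r+w_\infty+\frac{3\eta\sqrt{2\pi}}{\sqrt r}+\frac{9\eta}{4}\big[1-(5-6\ln2)\eta\big]\frac{\ln r}{r}+O\Big(\frac1r\Big),
\end{equation}
where $\rme^{-w_\infty}=\sqrt{2/\pi}\,(1+\eta\cE)$. Substituting $r=(c-1)Y-3\eta\ln Y+O(1)$, we arrive at
\begin{align}\label{rhos}
\rho_s(Y)={}&cY-\frac32(1+\eta)\ln Y+\kappa-3\eta(1+\eta)\sqrt{\frac{2\pi}{(c-1)Y}}\nonumber\\
&+\frac{9\,[1+(5-6\ln2)\eta]}{8(1+\abar)}\,\frac{\ln Y}{Y}+O\Big(\frac1Y\Big).
\end{align}
The first line is \eqn{CMT}, which is thereby proved. The second line shows that the remainder, quoted as $O(1/Y)$ in Ref.~\cite{CMT2}, contains a logarithm. The number $5-6\ln2$ is familiar from Ref.~\cite{BBD}, where it multiplies the analogous term for a Fisher-KPP type front. Here it is accompanied by a contribution that survives at weak coupling.

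Finally, the concavity of $Y_s$ has a simple physical meaning. For $\sigma=0$, the anomalous dimension $\rmd\ln\hat q/\rmd\ln\k^2=1-Y_s'$ increases strictly, from $0$ to $2\beta$. The superdiffusive regime of Ref.~\cite{CMT1} is approached from below, at any coupling.

\section{Conclusions}

We have reduced the non-linear evolution of the jet quenching parameter to an equation for a single function of one variable, and solved it at weak coupling by a series that converges uniformly in the length of the medium. \eqn{main} replaces the one-loop diffusion coefficient in the transport equation of Ref.~\cite{BDIM}. It contains both the linearized resummation and the traveling wave as limits, and it fixes the normalization of the saturation momentum.

Three limitations should be kept in mind. First, we have proved that $\eta_*>0$ but have not computed it, so we do not claim that the series converges at the couplings relevant to the LHC. The closed equations of Section 3 hold at any coupling, as do Eqs.~\eqref{kappa} and \eqref{rhos} for $\sigma=0$. Second, the coupling is fixed; the running coupling case \cite{IT,CMT2,CMT3} is not covered. Third, our statements concern the double logarithmic evolution equation. A complete QCD prediction at order $\eta$ also requires the single logarithms \cite{LMW,CMT3} that this equation omits.

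\appendix

\section{Existence and concavity of the saturation line}

We extend $q$ to $Y>Y_s(\rho)$ by keeping it constant in $Y$. For an increasing saturation line, Eqs.~\eqref{evol} and \eqref{sat} are then equivalent to
\begin{equation}\label{rhoevol}
\partial_\rho q(Y,\rho)=\frac1\ell+\abar\int_0^{\min(Y,Y_s(\rho))}\rmd Y'\,q(Y',\rho),\qquad Y_s(\rho)=\rho-\ln q(\infty,\rho),
\end{equation}
with $q(Y,0)=1$. (The integral is set to zero if $Y_s<0$, a case that is excluded below.) This is an ordinary differential equation in $\rho$ for a continuous function of $Y\in[0,\infty]$, with a locally Lipschitz right-hand side. It preserves $q\ge1$, so that $Y_s\le\rho$ and the right-hand side grows at most linearly in $q$. There is thus a unique global solution. The function $Y_s$ is continuously differentiable, with $Y_s'\le1$ and $Y_s'(0)=1-1/\ell>0$. We must show that $Y_s'$ stays positive.

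Consider the interval up to the first zero of $Y_s'$, if there is one. In the spirit of the mapping between boundary conditions used in Ref.~\cite{BBD}, we introduce a second solution $p$ of the linear equation \eqref{evol}. It has the same boundary $\rho_s$, and its initial condition is defined by
\begin{equation}
p_0'+\abar p_0=\frac1\ell,\qquad p_0(0)=1-\frac1\ell.
\end{equation}
By iteration, $p\ge p_0>0$. We use subscripts $Y$ and $\rho$ for partial derivatives, and a subscript $b$ for values on the line, taken as functions of $\rho$. Both $\phi=q$ and $\phi=p$ satisfy
\begin{equation}\label{phieq}
\phi_Y=\abar\int_{\rho_s(Y)}^\rho\rmd\rho'\,\phi,\qquad\phi_\rho=\phi_0'+\abar\int_0^Y\rmd Y'\,\phi,\qquad\phi_{Y\rho}=\abar\phi.
\end{equation}
In particular, $\phi_Y=0$ on the line and $\phi_b'=(\phi_\rho)_b$.

Let $\Delta\equiv p+p_Y-q+q_\rho$. From \eqn{phieq} and the definition of $p_0$,
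\begin{equation}
\Delta_\rho=p_\rho+\abar p-q_\rho+\abar\int_0^Y\rmd Y'\,q_\rho=\abar\int_0^Y\rmd Y'\,\Delta.
\end{equation}
On the line, $(q_\rho)_b=(1-Y_s')q_b$, so that $\Delta_b=p_b-Y_s'q_b$ and $\Delta_b(0)=0$. Differentiating $\Delta_b=p_b-q_b+(q_\rho)_b$, with $q_\rho$ given by \eqn{phieq}, we get
\begin{equation}
\Delta_b'=(\Delta_\rho)_b-\abar p_b+\abar Y_s'q_b=(\Delta_\rho)_b-\abar\Delta_b.
\end{equation}
It follows that $M(\rho)\equiv\max_{Y\le Y_s(\rho)}|\Delta(Y,\rho)|$ obeys $M(\rho)\le\abar(1+2\rho)\int_0^\rho M$. Gronwall's lemma gives $\Delta=0$, and hence
\begin{equation}\label{slope}
Y_s'=\frac{p_b}{q_b}\ge\frac{p_0}{q_b}>0.
\end{equation}
Thus $Y_s'$ never vanishes. Iterating \eqn{evol} with $\rho_s$ replaced by zero gives $q\le q_0I_0(2\sqrt{\abar Y\rho})$, which completes \eqn{basic}. Together with \eqn{sat}, this bound shows that $Y_s\to\infty$, so that $\rho_s(Y)$ is defined for all $Y$.

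Now let $\ell=\infty$, and define $U\equiv-q\,\partial_\rho(p/q)$ and $V\equiv q\,\partial_Y(p/q)$. The last relation in \eqn{phieq} gives
\begin{equation}
U_Y=\frac{q_\rho}{q}\,V,\qquad V_\rho=\frac{q_Y}{q}\,U.
\end{equation}
Both coefficients are non-negative. Furthermore, $U(0,\rho)=\abar\rme^{-\abar\rho}$, and $V=0$ on the line. Solving this linear system by iteration, we find $U>0$. By \eqn{slope}, $Y_s''=-U_b/q_b<0$.

\section{Convergence of the series}

We write $\langle r\rangle\equiv1+r$, and denote by $C$ constants that depend only on an upper bound for $\sigma$. Both $f$ and $F$ are bounded above and below by constant multiples of $\langle r\rangle^{-3/2}$, and $|f'|\le C\langle r\rangle^{-5/2}$.

We begin with the kernel. The identity
\begin{equation}
\frac{n\,\rme^{-t}I_n(t)}{t}=\frac1\pi\int_0^\pi\rmd\varphi\,\sin\varphi\,\sin n\varphi\;\rme^{-t(1-\cos\varphi)}
\end{equation}
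inverts $z^n$. Applied to $\rme^{-x(1-z)}$, it gives, with $v\equiv1-\rme^{i\varphi}$,
\begin{equation}\label{Gint}
G(t,x)=\frac2\pi\int_0^\pi\rmd\varphi\,\sin\varphi\;\rme^{-t(1-\cos\varphi)}\sum_{n=1}^\infty\frac{(-x)^n}{n!}\,{\rm Im}\,v^n.
\end{equation}
The term $n=1$ is $xf(t)$. In view of \eqn{Sdef}, we therefore set
\begin{equation}
G=xf+G_2,\qquad S=F+(1+\sigma)xf+S_2,
\end{equation}
where $S_2$ vanishes at $x=0$. Since $|v|\le\min(2,\varphi)$ and ${\rm Im}\,v^2=O(\varphi^3)$, the terms $n\ge2$ in \eqn{Gint} add up to at most $C\varphi^3|x|^2\rme^{2|x|}$. We integrate over $\varphi$, and use Cauchy's inequality for the derivatives in \eqn{Sdef}. For complex $x$, this yields
\begin{equation}\label{bounds}
|G_2(t,x)|\le C|x|^2\rme^{3|x|}\langle t\rangle^{-5/2},\qquad|S_2(t,x)|\le C|x|\,\rme^{3|x|}\langle t\rangle^{-5/2}.
\end{equation}

With $\nu$ and $\cE$ defined in Eqs.~\eqref{norm} and \eqref{limit}, \eqn{centered} can be rearranged exactly as
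\begin{equation}\label{rearr}
g=F+\eta f\Big(\cE+\frac{\cJ}{2}\Big)+\cR-\eta\,\nu\,wf,
\end{equation}
where
\begin{align}
\cJ(r)&\equiv\int_0^\infty\rmd r'\,g(r')\,[w(r)-w(r')]\Big[1-\theta(r-r')\frac{f(r-r')}{f(r)}\Big],\label{Jdef}\\
\cR(r)&\equiv S_2\big(r,\eta w(r)\big)-\frac12\int_0^r\rmd r'\,g(r')\,G_2\big(r-r',\eta[w(r)-w(r')]\big).\label{Rdef}
\end{align}
We first solve \eqn{rearr} without its last term. With $w=w_0+h$, this modified equation reads
\begin{equation}\label{fixed}
h=-\ln\big[1+\Psi(\eta,h)\big],\qquad\Psi\equiv\frac{\eta f(\cE+\cJ/2)+\cR}{F}.
\end{equation}
We let $h$ vary in the Banach space of complex continuous functions that have a finite limit at infinity, with the supremum norm.

Suppose that $\|h\|\le1$ and that $\eta$ is complex, with $|\eta|\le1/10$. Then $|g|\le Cf$, $w=\frac32\ln\langle r\rangle+O(1)$, and $|\cE|\le C$. The integral \eqref{Jdef} splits into three parts.
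\begin{enumerate}
\item For $r'<r/2$, the last bracket is at most $Cr'/\langle r\rangle$ in modulus. This part is $O(\langle r\rangle^{-1/2}\ln(2+r))$.
\item For $r'>r/2$, the term 1 in the bracket gives a contribution of the same order.
\item In the remaining term, $r/2<r'<r$. Here $|g(r')|\le Cf(r)$ and $|w(r)-w(r')|\le C$, so this part is at most $C\int f$.
\end{enumerate}
Hence $|\cJ|\le C$. In \eqn{Rdef}, the second arguments of $S_2$ and $G_2$ obey $|x|\le C|\eta|\ln(2+r)$ and $\rme^{3|x|}\le C\langle r\rangle^{1/2}$. By \eqn{bounds}, the source and the region $r'<r/2$ give $O(|\eta|\langle r\rangle^{-2}\ln^2(2+r))$. For $r'>r/2$ we have $|x|\le C|\eta|$, and the contribution is $O(|\eta|^2f)$. Altogether,
\begin{equation}\label{Psibound}
\|\Psi(\eta,h)\|\le C|\eta|.
\end{equation}
As $r\to\infty$ at fixed $t$, the difference $w(r)-w(r-t)$ tends to zero. Dominated convergence in the region $r/2<r'<r$ then shows that $\cJ\to0$ and $\cR/f\to0$. Thus $\Psi$ belongs to our Banach space, and any solution of \eqn{fixed} satisfies \eqn{limit}.

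At each $r$, $\Psi$ is holomorphic in $\eta$ and $h$. Since the bound \eqref{Psibound} is uniform in $r$, $\Psi$ is a holomorphic map into the Banach space. Choose $\eta_*\le1/10$ with $C\eta_*\le1/10$. For $|\eta|<\eta_*$, the right-hand side of \eqn{fixed} has norm at most $1/8$ on the unit ball. By Cauchy's inequality, its derivative with respect to $h$ has norm at most $1/4$ on the ball $\|h\|\le1/2$, where it is therefore a contraction. The fixed point $h(\eta)$ is a uniform limit of holomorphic iterates. It is thus holomorphic for $|\eta|<\eta_*$, and it is real for real $\eta$. It vanishes at $\eta=0$, and its Taylor coefficients have norms at most $\eta_*^{-n}$.

It remains to identify $w_0+h$ with the true solution. As formal power series in $\eta$, Eqs.~\eqref{operator} and \eqref{centered} each have a unique solution, and the first equation implies the second. Their formal solutions are therefore the same. Now evaluate $\nu$ on the fixed point, which gives a holomorphic function with $\nu(0)=0$. Suppose that its first non-zero Taylor coefficient is $\nu_k$. The term dropped from \eqn{rearr} is then $O(\eta^{k+1})$, so the fixed point solves \eqn{operator} through order $\eta^k$. By that equation, the coefficient of $\eta^k$ in $g$ is of the form $\cD[\phi]$, with $|\phi|$ bounded by $f$ times a power of $\ln(2+r)$. Its integral vanishes, so that $\nu_k=0$, a contradiction.

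We conclude that $\nu\equiv0$, and that the fixed point solves \eqn{operator} to all orders. Both sides of that equation are holomorphic for $|\eta|<\eta_*$, so it holds exactly. As noted after \eqn{Sdef}, its solution is unique. This proves \eqn{series}.

\section{Estimating the behavior at large $r$}

Here $\sigma=0$ and $0<\eta<1$ is arbitrary. Constants may depend on $\eta$. The symbol $O^*$ denotes a bound that holds up to a power of a logarithm. Recall that $w$ is non-negative, non-decreasing and concave.

\subsection{Preliminary bounds}

For $x\ge0$ we have $G\ge0$. With $\zeta=\sqrt{r(r+2x)}\le r+x$ and $I_2\le I_1$, we also have
\begin{equation}
S(r,x)=\rme^{-r-x}\Big[\frac{2I_1(\zeta)}{\zeta}+\frac{2xI_2(\zeta)}{r+2x}\Big]\le(1+x)f(r+x)\le(1+x)f(r).
\end{equation}
\eqn{centered} thus gives $g\le(1+\eta w)f$. Treating separately the cases $w\le w_0$ and $w>w_0$, we deduce that $g\le(1+w_0)f$.

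Because $w\ge0$, the left-hand side of \eqn{sumrule} is analytic near the interval $0<z<1$, so the sum rule holds throughout this interval. For $z$ close to 1, the integrand is dominated by the integrable function $g^{3/4}$. Letting $z\to1$, we obtain $\nu=0$.

The sum rule also gives $\int\rmd r\,g\,\rme^{-sr}\le2z$. Hence $\int\rmd r\,g\,(1-\rme^{-sr})\ge\sqrt s$ for small $s$. Take $s=R^{-2}$ and split the integral at $R$ and $R^3$. The two outer parts are $O^*(R^{-3/2})$, and the middle one is at most $R^3g(R)$. Thus $g(R)\ge R^{-4}/2$ for large $R$. It follows that $w\le C\ln r$ at large $r$ and, by concavity, that $w'\le C\ln r/r$.

For $x\ge0$ one has $|\rme^{-xv}|\le1$, and Taylor's formula in \eqn{Gint} improves \eqn{bounds} to
\begin{equation}
|G_2|\le C(x^2+x^3)\langle t\rangle^{-5/2},\qquad|S_2|\le C(x+x^3)\langle t\rangle^{-5/2}.
\end{equation}
Expanding the same integrand in $\varphi$ shows that, at large $t$, both $G_2$ and $S_2$ equal $t^{-5/2}$ times a cubic polynomial in $x$, up to $O((1+x)^5t^{-7/2})$.

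We now repeat the estimates of Appendix B, using $w(r)-w(r-t)=O^*(t/r)$ for $t<r/2$. This gives $\cJ=O^*(r^{-1/2})$ and $\cR/f=O^*(r^{-1})$. \eqn{rearr} then yields \eqn{limit}, in the form
\begin{equation}\label{first}
w=\frac32\ln r+w_\infty+O^*(r^{-1/2}).
\end{equation}

\subsection{The form of the expansion}

Suppose that $w=W+e$, where $W''=O(r^{-2})$ and $e=O^*(r^{-\gamma})$ with $0<\gamma<1$. By concavity, $w'(r)$ lies between the difference quotients of $w$ over steps $\pm r^{1-\gamma/2}$. Hence $e'=O^*(r^{-1-\gamma/2})$. The error made by dropping $e$ in the region $r/2<r'<r$ of \eqn{Jdef} is therefore, up to logarithms, at most
\begin{equation}\label{interp}
\int_0^r\rmd t\,f(t)\,\min\big(r^{-\gamma},\,t\,r^{-1-\gamma/2}\big)=O\big(r^{-1/2-3\gamma/4}\big).
\end{equation}

We first apply this with $\gamma=1/2$, using \eqn{first}. Replacing $g$, $w$ and $f$ by their leading forms in the other regions costs only $O^*(1/r)$. With $u=r'/r$, we get
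\begin{equation}
\cJ=-\frac{3\,\rme^{-w_\infty}}{2\sqrt r}\int_0^\infty\frac{\rmd u\,\ln u}{u^{3/2}}\Big[1-\frac{\theta(1-u)}{(1-u)^{3/2}}\Big]+O^*(r^{-7/8}).
\end{equation}
The integral converges. By analytic continuation of Euler's beta function, it equals $4\pi$. \eqn{rearr} then gives $w=\frac32\ln r+w_\infty+a\,r^{-1/2}+O^*(r^{-7/8})$, with $a=3\eta\sqrt{2\pi}$.

We now repeat the argument with $\gamma=7/8$, and collect the terms of order $1/r$.
\begin{enumerate}
\item The error \eqref{interp} becomes $O^*(r^{-37/32})$. The remainder $e(r)$, and $e(r')$ for $r'>r$, contribute $O^*(r^{-11/8})$ in the other regions.
\item For $r'<r/2$, the last bracket in \eqn{Jdef} is $-3r'/2r+O(r'\langle r'\rangle/r^2)$. The functions $g$ and $gw$ differ from their two-term expansions (taken for $r'>1$) by $O^*(\langle r'\rangle^{-19/8})$. These differences have convergent first moments. They give $1/r$ times a linear function of $\ln r$, up to $O^*(r^{-11/8})$.
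\item The explicit terms give integrals over $u>1/r$. Those of relative order $r^{-1/2}$ behave at worst like $\int\rmd u\,\ln u/u$ at small $u$. Together with the cutoff on the leading integral, they give $1/r$ times a quadratic polynomial in $\ln r$, up to $O^*(r^{-3/2})$.
\item The difference between $f(t)$ and $\sqrt{2/\pi}\,t^{-3/2}$ has a convergent first moment. It gives a constant over $r$, up to $O^*(r^{-3/2})$.
\item In $\cR/f$, the source and the region $r'<r/2$ give $1/r$ times a cubic polynomial in $\ln r$, up to $O^*(r^{-3/2})$. The region $r'>r/2$ is $O^*(r^{-3/2})$.
\end{enumerate}
Since $37/32>9/8$, it follows that
\begin{equation}\label{form}
w=\frac32\ln r+w_\infty+\frac{a}{\sqrt r}+\frac{P(\ln r)}{r}+O(r^{-9/8}),
\end{equation}
where $P$ is a polynomial of degree at most three.

\subsection{The logarithmic term}

With the form \eqref{form} established, $P$ can be constrained by the singularity analysis of Ref.~\cite{BBD}. Set $z=1-\epsilon$ in \eqn{sumrule}, so that $s=\epsilon^2/[2(1-\epsilon)]$, and let $\xi\equiv3\eta\epsilon/2$. At large $r$,
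\begin{equation}
\rme^{-(1-\eta\epsilon)(w-w_\infty)}=r^{-3/2+\xi}\Big[1-\frac{(1-\eta\epsilon)a}{\sqrt r}-\frac{P_\epsilon(\ln r)}{r}+O(r^{-9/8})\Big],
\end{equation}
with $P_\epsilon=(1-\eta\epsilon)P-(1-\eta\epsilon)^2a^2/2$. The remainder and the interval $r<1$ contribute to the sum rule a polynomial in $\epsilon$, up to $o(\epsilon^3)$. For the explicit terms we use
\begin{equation}
\int_1^\infty\rmd r\,\rme^{-sr}r^{-m}=\Gamma(1-m)\,s^{m-1}-\sum_{n=0}^\infty\frac{(-s)^n}{n!\,(n+1-m)}.
\end{equation}
For $m=\frac32-\xi$, $2-\xi$ and $\frac52-\xi$, the last sum is analytic at $\epsilon=0$, because $s/\xi$ is. The right-hand side of the sum rule is $2(1-\epsilon)$. Therefore
\begin{equation}\label{match}
s^{-\xi}\Big\{\Gamma(\xi-\tfrac12)\sqrt s-(1-\eta\epsilon)\,a\,\Gamma(\xi-1)\,s\Big\}-P_\epsilon(\partial_\xi)\Big[\Gamma(\xi-\tfrac32)\,s^{3/2-\xi}\Big]
\end{equation}
must be a polynomial in $\epsilon$, up to $o(\epsilon^3)$. Here $\partial_\xi$ is taken at fixed $s$.

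The expression in braces is $c_1\epsilon+c_2\epsilon^2+O(\epsilon^3)$, with $c_1=a/(3\eta)-\sqrt{2\pi}$. A term $\epsilon^2\ln\epsilon$ can be absent only if $c_1=0$, which confirms the value of $a$ by an independent route. With $\gamma_E$ the Euler constant, we have
\begin{align}
\Gamma(\xi-\tfrac12)&=-2\sqrt\pi\,\big[1+(2-\gamma_E-2\ln2)\xi+O(\xi^2)\big],\nonumber\\
\Gamma(\xi-1)&=-\frac1\xi\,\big[1+(1-\gamma_E)\xi+O(\xi^2)\big],
\end{align}
and hence $c_2=\sqrt{\pi/2}\,[1-(5-6\ln2)\eta]$.

At order $\epsilon^3$, the only logarithm produced by the first term of \eqn{match} is $-c_2\epsilon^2\xi\ln s$. The second term produces a polynomial in $\ln s$ of the same degree as $P$. Thus $P$ is linear, $P=b\ln r+{\rm const}$, and the logarithms cancel if
\begin{equation}
b=\lim_{\epsilon\to0}\frac{c_2\,\epsilon^2\xi}{\Gamma(-\frac32)\,s^{3/2}}=\frac{9\eta}{4}\,\big[1-(5-6\ln2)\eta\big].
\end{equation}
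This completes the derivation of \eqn{wlarge}.

\end{document}
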